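\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Oomega}{(\Omega,T)}
\newcommand{\CalA}{\mathcal{A}(\Omega,T)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Unique ergodicity of Delone dynamical systems]{Unique ergodicity of
Delone dynamical systems by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof that a Delone dynamical system of finite
type is uniquely ergodic if and only if it has uniform pattern frequencies.
One interchange of a sum and an integral compares averages over space with
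averages over the points of a Delone set, and each implication follows by a
substitution. We then deduce the Shubin trace formula for tight binding
operators.
\end{abstract}

\maketitle

\section*{Introduction}

The atoms of an aperiodic solid are commonly modelled by a Delone set in
$\RR^d$. A bulk quantity of such a solid can be computed in two ways: one may
integrate over a large region, or one may sum over the atoms in that region.
Ergodic theory deals with averages of the first kind. Pattern frequencies and
traces per unit volume are of the second kind.

The two are linked by Theorem 1.7 of Lenz and Stollmann \cite{ls}: a Delone
dynamical system $\Oomega$ of finite type is uniquely ergodic exactly when its
patterns have uniform frequencies. This is the principal ergodic result proved
in \cite{ls}, and our purpose is to simplify its proof. The theorems on
operators in \cite{ls} are announced there without proof. Of these we treat the
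concluding one, the Shubin trace formula \cite[Theorem 4.3]{ls}.

The idea is as follows. Place a copy of one wide bump function at every point
of the Delone set. The sum of the bumps has no zeros, so we may divide by it.
This distributes any continuous observable among the points, and its average
over space becomes an average over the points. Seen from one of its points, a
Delone set of finite type is just a family of zeros and ones indexed by a fixed
countable set. There one can argue as for a subshift.

Let us compare this with earlier proofs. The harder implication leads from
frequencies to unique ergodicity. In \cite{ls} it is obtained from Solomyak's
result for tilings \cite[Theorem 3.3]{sol}, by way of decorated Voronoi
tilings. Lee, Moody and Solomyak \cite[Lemma 2.4, Theorem 2.7]{lms} partition
$\Omega$ into small cylinder sets whose bases have negligible boundary. They
then approximate continuous functions by step functions and, for the converse,
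step functions by continuous ones. The sketch in \cite[Theorem 2.12]{le} uses
smoothed counting functions instead. To complete it one has to show that there
are enough of these in $C(\Omega)$, for instance by turning their span into an
algebra and applying the Stone--Weierstrass theorem; compare \cite{ble}. One
can also appeal to the correspondence between invariant and transverse measures
\cite{bbg,cs,bhk}. Versions for more general groups are in \cite{schl,mr}.

The proof below replaces this step by the division just described. It uses no
tilings, no partition or local product structure of $\Omega$, no density
theorem in $C(\Omega)$ and no transverse measure. The estimate behind it also
gives the other implication. Only textbook facts on compact spaces and
integration are assumed.

The ingredients have a history. Smoothing a counting function by a bump is the
method of the ``only if'' part in \cite{ls}. Our Lemma \ref{exchange} is a
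finite volume version, for a single set, of the exchange or mass transport
formula of Palm theory; see \cite{lt}. Weights on the points that are
normalized to sum to one occur in Mecke's inversion formula \cite{me}, and a
similar normalization occurs in Connes' integration theory \cite{co}. Lemma
\ref{oxtoby} is the classical argument of Krylov--Bogolyubov and Oxtoby
\cite{ox}. What we add is the observation that the finite volume formula,
applied to continuous functions, proves the whole theorem.

\section{Delone sets and the transversal}

This section fixes the setting, which is that of \cite{ls}, and draws the
consequences of finite type that we need.

\medskip

Let $B_s$ be the closed ball of radius $s$ about $0\in\RR^d$. A set
$\omega\subset\RR^d$ is an \emph{$(r,R)$-set} if its points have mutual
distances at least $r$ and it meets every translate of $B_R$. It is a
\emph{Delone set} if this holds for some $r,R>0$.

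Call two closed subsets of $\RR^d$ \emph{$(k,\varepsilon)$-close} if every
point of either set that lies in $B_k$ has distance less than $\varepsilon$
from the other set. The sets $(k,\varepsilon)$-close to $F$ form a basic
neighbourhood of $F$ in the \emph{natural topology}. By the triangle
inequality, $T_tF=F+t$ is jointly continuous in $t$ and $F$.

\begin{definition}
Let $\Omega$ be a nonempty, translation invariant set of Delone sets that is
closed in the space of closed sets. Then $\Oomega$ is a \emph{Delone dynamical
system}, and $\Xi=\{\xi\in\Omega:0\in\xi\}$ is its \emph{transversal}. The
system has \emph{finite type} if $\{\xi\cap B_s:\xi\in\Xi\}$ is finite for each
$s>0$.
\end{definition}

Throughout, $\Oomega$ is of finite type. A function $h$ on $\Xi$ is
\emph{local} if, for some $s$, the value $h(\xi)$ depends only on
$\xi\cap B_s$. Norms of functions are supremum norms.

\begin{prop}\label{top}
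{\rm (a)} There are $r,R>0$ such that all $\omega\in\Omega$ are $(r,R)$-sets.

{\rm (b)} The spaces $\Xi$ and $\Omega$ are compact and metrizable, and the
local functions form a dense subspace of $C(\Xi)$.
\end{prop}

\begin{proof}
(a) By finite type, $D=\bigcup_{\xi\in\Xi}\xi$ has finitely many points in each
ball. It contains every difference of two points of any $\omega\in\Omega$,
which gives $r$. If there were no $R$, invariance would provide
$\omega_n\in\Omega$ disjoint from $B_n$. These converge to the empty set, which
is not in $\Omega$.

(b) Let $\varepsilon<1$ be smaller than all distances between distinct points
of $D\cap B_{k+1}$. Two subsets of $D$ are then $(k,\varepsilon)$-close exactly
when they agree on $B_k$. So the natural topology on the subsets of $D$ is the
product topology of $\{0,1\}^D$, and $\Xi$ is a closed subset of this compact
metrizable space. Local functions are those that depend on finitely many
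coordinates. They are continuous, and they are dense because continuous
functions on $\Xi$ are uniformly continuous.

Finally, $\Omega$ is the image of $\Xi\times B_R$ under the action, hence
compact. It is metrizable since the countably many continuous functions
$\omega\mapsto\operatorname{dist}(q,\omega)$, $q\in\QQ^d$, separate its points.
\end{proof}

\begin{definition}
A \emph{pattern} is a pair $P=(\Lambda,W)$, where $W\subset\RR^d$ is bounded
and $\Lambda\subset W$ is finite and nonempty. It is a \emph{pattern of
$\Omega$} if $W$ is measurable and $\Lambda=\omega\cap W$ for some
$\omega\in\Omega$. For bounded $Q\subset\RR^d$ put
\[
\sharp_P(\omega,Q)=\#\{t\in\RR^d:(\omega-t)\cap W=\Lambda,\ W+t\subset Q\}.
\]
\end{definition}

This number depends only on the translation class of $P$, so we always take
$0\in\Lambda$. Let $\chi_P$ be the indicator function of
$\{\xi\in\Xi:\xi\cap W=\Lambda\}$. It is local. Conversely, every local
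function is a linear combination of the $\chi_P$ for the finitely many patterns
$P=(\xi\cap B_s,B_s)$, $\xi\in\Xi$, with a suitable $s$.

\section{Unique ergodicity and pattern frequencies}

Here we compare the two kinds of averages and prove the main theorem.

\medskip

Write $|Q|$ for Lebesgue measure and
$\partial_sQ=\{x:\operatorname{dist}(x,\partial Q)<s\}$. If $x\in Q$,
$y\notin Q$ and $\|x-y\|<s$, then $x,y\in\partial_sQ$, since the segment
between them meets $\partial Q$. A \emph{van Hove sequence} consists of bounded
measurable sets $Q_n$ of positive measure with $|\partial_sQ_n|/|Q_n|\to0$ for
all $s>0$. Given such a sequence, put
\[
I_nf(\omega)=\frac1{|Q_n|}\int_{Q_n}f(\omega-t)\,dt,\qquad
S_nh(\omega)=\frac1{|Q_n|}\sum_{x\in\omega\cap Q_n}h(\omega-x)
\]
for $f\in C(\Omega)$, $h\in C(\Xi)$ and $\omega\in\Omega$. For functions on
$\Omega$ we write $a_n\approx b_n$ if $\|a_n-b_n\|\to0$.

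Pattern frequencies are averages of the second kind. Indeed, the open balls of
radius $r/2$ about the points of $\omega$ are disjoint, so
\begin{equation}\label{pack}
\#(\omega\cap\partial_sQ_n)\le|\partial_{s+r}Q_n|/|B_{r/2}|=o(|Q_n|).
\end{equation}
The number $\sharp_P(\omega,Q_n)$ counts the $x\in\omega\cap Q_n$ with
$\chi_P(\omega-x)=1$, except for those with $W+x\not\subset Q_n$. The
exceptions lie in $\partial_sQ_n$ for $s>\operatorname{diam}W$. Hence
\begin{equation}\label{count}
|Q_n|^{-1}\sharp_P(\cdot,Q_n)\approx S_n\chi_P .
\end{equation}

For averages of the first kind we have the usual statement.

\begin{lemma}\label{oxtoby}
There is an invariant Borel probability measure $\mu$ on $\Omega$. If it is
unique, that is, if $\Oomega$ is uniquely ergodic, then $I_nf\approx\mu(f)$ for
all $f\in C(\Omega)$.
\end{lemma}

\begin{proof}
Choose any $\omega_n\in\Omega$. The functionals $f\mapsto I_nf(\omega_n)$ lie
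in the weak-$*$ compact set of probability measures. Their accumulation points
are invariant, because $Q_n\triangle(Q_n+t)\subset\partial_sQ_n$ for $s>\|t\|$.
If $\mu$ is unique, it follows that $I_nf(\omega_n)\to\mu(f)$. As the
$\omega_n$ are arbitrary, the convergence is uniform.
\end{proof}

Now let $\varphi\in C_c(\RR^d)$ be nonnegative with integral $1$. For
$h\in C(\Xi)$ and $u\in C(\Omega)$ define
\[
Lh(\omega)=\sum_{x\in\omega}\varphi(x)\,h(\omega-x),\qquad
Ku(\xi)=\int_{\RR^d}\varphi(y)\,u(\xi+y)\,dy .
\]
Then $Ku\in C(\Xi)$ by dominated convergence, and $K1=1$. Also
$Lh\in C(\Omega)$. To see this, let $\varphi$ be supported in $B_k$, let
$\omega_j\to\omega$, and list the points $x_1,\dots,x_l$ of
$\omega\cap B_{k+1}$. For large $j$ there is exactly one $x_i^j\in\omega_j$
with $\|x_i^j-x_i\|<r/2$. These points are distinct, they include all points of
$\omega_j\cap B_k$, and $x_i^j\to x_i$. So
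$Lh(\omega_j)=\sum_i\varphi(x_i^j)h(\omega_j-x_i^j)$ tends to $Lh(\omega)$.

The following lemma carries the proof.

\begin{lemma}\label{exchange}
For all $u\in C(\Omega)$ and $h\in C(\Xi)$,
\[
I_n(u\cdot Lh)\approx S_n(h\cdot Ku).
\]
\end{lemma}

\begin{proof}
Fix $\omega$. For $x\in\omega$ and $t\in\RR^d$ let
$m(x,t)=\varphi(x-t)\,h(\omega-x)\,u(\omega-t)$. Then
\[
\sum_{x\in\omega}m(x,t)=(u\cdot Lh)(\omega-t),\qquad
\int_{\RR^d}m(x,t)\,dt=(h\cdot Ku)(\omega-x).
\]
So the difference of the two averages at $\omega$ equals
\[
\frac1{|Q_n|}\int_{\RR^d}\sum_{x\in\omega}
\bigl(1_{Q_n}(t)-1_{Q_n}(x)\bigr)\,m(x,t)\,dt .
\]
Choose $s$ with $\varphi(y)=0$ for $\|y\|\ge s$. In a nonzero term we have
$\|x-t\|<s$ and exactly one of $x,t$ lies in $Q_n$, so $t\in\partial_sQ_n$. The
modulus of the difference is therefore at most
$\|u\|\,\|h\|\,\|L1\|\,|\partial_sQ_n|/|Q_n|$.
\end{proof}

Taking $u=h=1$ in this estimate shows that $M=\sup_n\|S_n1\|$ is finite. Thus
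$\|S_nh\|\le M\|h\|$ for all $n$ and $h$.

\begin{theorem}\label{main}
For a Delone dynamical system $\Oomega$ of finite type, the following are
equivalent.
\begin{itemize}
\item[{\rm (i)}] $\Oomega$ is uniquely ergodic.
\item[{\rm (ii)}] For every pattern $P$ there is a number $\nu_P$ such that,
along every van Hove sequence, $|Q_n|^{-1}\sharp_P(\omega,Q_n)\to\nu_P$
uniformly in $\omega\in\Omega$.
\item[{\rm (iii)}] There is a van Hove sequence such that, for every pattern
$P$ of $\Omega$, the functions $|Q_n|^{-1}\sharp_P(\cdot,Q_n)$ converge
pointwise to a constant.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Lemma \ref{exchange} with $u=1$ and Lemma \ref{oxtoby}
give
\begin{equation}\label{points}
S_nh\approx I_n(Lh)\approx\mu(Lh)\qquad\text{for all }h\in C(\Xi).
\end{equation}
Take $h=\chi_P$ and use \eqref{count}.

(ii)$\Rightarrow$(iii). Take $Q_n=B_n$.

(iii)$\Rightarrow$(i). Since $\|S_nh\|\le M\|h\|$, the $h$ for which $S_nh$
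converges pointwise to a constant form a closed subspace of $C(\Xi)$. By
\eqref{count} it contains the local functions, so it is all of $C(\Xi)$.

Choose $\varphi$ strictly positive on $B_R$. Every $\omega\in\Omega$ meets
$B_R$, so the continuous function $w=L1$ has no zeros. For $f\in C(\Omega)$,
Lemma \ref{exchange} with $h=1$ and $u=f/w$ gives
\[
I_nf\approx S_n\bigl(K(f/w)\bigr).
\]
Hence $I_nf$ converges pointwise to a constant $c(f)$. By Fubini's theorem and
dominated convergence, every invariant probability measure $\mu$ satisfies
$\mu(f)=\mu(I_nf)\to c(f)$. This determines $\mu$.
\end{proof}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 1.7]{ls}. Three conventions deserve
comment.

(a) Occurrences are counted above as in the proof given in \cite{ls}. The
definition printed there asks only for $\Lambda\subset\omega-t$ in place of
$(\omega-t)\cap W=\Lambda$. Our proof covers this count too, with $\chi_P$ the
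indicator function of $\{\xi:\Lambda\subset\xi\}$. These functions are again
local and again span the local functions. Indeed, a local function is a
polynomial in the coordinates of $\{0,1\}^D$, and a monomial that is not zero
on all of $\Xi$ equals $\chi_P$ for a pattern $P=(\Lambda,\Lambda)$ of
$\Omega$.

(b) As usual, uniform existence of a frequency includes that its value is
independent of $\omega$. This is necessary, as the system formed by the
translates of $\ZZ$ and of $2\ZZ$ shows. If $\Omega$ has a dense orbit, it is
automatic: a uniform limit of $S_n\chi_P\approx I_n(L\chi_P)$ is continuous and
invariant.

(c) Patterns without points are left out, as they are in the proof in
\cite{ls}. Such a pattern can occur at a continuum of positions in a bounded
set.
\end{remark}

\section{The trace formula for tight binding operators}

We finally apply \eqref{points} to the diagonal of an operator. This yields the
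trace formula stated in \cite[Theorem 4.3]{ls} and proved, for more general
systems, in \cite[Theorem 4.7]{ls2}. The passage from diagonals to eigenvalues
is the standard one; compare \cite{be,hof,ls2}.

\begin{definition}
A family $A=(A_\omega)_{\omega\in\Omega}$ of operators on the spaces
$\ell^2(\omega)$ has \emph{finite range} $s$ if the matrix element
$A_\omega(x,y)$ vanishes for $\|x-y\|\ge s$ and depends only on $y-x$ and
$(\omega-x)\cap B_s$. The families of finite range form a $*$-algebra. Its
completion in the norm $\|A\|=\sup_\omega\|A_\omega\|$ is denoted by $\CalA$.
\end{definition}

For $A\in\CalA$ the function $h_A(\xi)=A_\xi(0,0)$ is a uniform limit of local
functions, so $h_A\in C(\Xi)$. Moreover $A_\omega(x,x)=h_A(\omega-x)$. Let
$\mu$ be an invariant probability measure. In our notation, the trace of
\cite{ls} is
\[
\tau(A)=\int_\Omega\sum_{x\in\omega}\varphi(x)A_\omega(x,x)\,d\mu(\omega)
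=\mu(Lh_A).
\]
For selfadjoint $A$, the measure $\rho_A$ is defined on Borel sets
$E\subset\RR$ by the same integral with $1_E(A_\omega)$ in place of $A_\omega$.
The integrand is measurable by a monotone class argument, since it is
continuous for polynomials in $A$. By the spectral theorem, $\rho_A$ is a
finite measure on $J=[-\|A\|,\|A\|]$ with moments $\tau(A^k)$. Write
$A_\omega|_Q$ for the compression of $A_\omega$ to $\ell^2(\omega\cap Q)$.

\begin{theorem}
Let $\Oomega$ be uniquely ergodic and of finite type, let $A\in\CalA$ be
selfadjoint, and let $(Q_n)$ be a van Hove sequence. Then, for every continuous
function $F$ on $\RR$,
\[
\frac1{|Q_n|}\tr F(A_\omega|_{Q_n})\longrightarrow\int F\,d\rho_A
\qquad\text{uniformly in }\omega\in\Omega .
\]
\end{theorem}

\begin{proof}
The left side is the integral of $F$ against a measure on $J$ of mass at most
$M$. By the Weierstrass theorem we may thus assume $F(\lambda)=\lambda^k$. From
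\eqref{points} we get
\[
|Q_n|^{-1}\tr\bigl(A_\omega^k|_{Q_n}\bigr)=S_nh_{A^k}(\omega)
\longrightarrow\tau(A^k)
\]
uniformly in $\omega$. This settles $k=0$. For $k\ge1$ it remains to show that
\[
\Delta_n(A)=\sup_\omega\frac1{|Q_n|}
\Bigl|\tr\bigl(A_\omega^k|_{Q_n}\bigr)
-\tr\bigl((A_\omega|_{Q_n})^k\bigr)\Bigr|
\]
tends to zero.

Let $H$ have finite range $s$. The diagonal elements of $H_\omega^k$ and of
$(H_\omega|_{Q_n})^k$ at $x\in\omega\cap Q_n$ are sums over closed paths from
$x$ with $k$ steps, each shorter than $s$. In the second sum the path has to
stay in $Q_n$. So the two elements agree unless $x\in\partial_{ks}Q_n$, and
they always differ by at most $2\|H\|^k$. By \eqref{pack}, $\Delta_n(H)\to0$.

If $\|A-H\|\le1$, then telescoping the differences of $k$-th powers gives
\[
\Delta_n(A)\le\Delta_n(H)+2Mk\,(\|A\|+1)^{k-1}\|A-H\| .
\]
As $H$ can be chosen arbitrarily close to $A$, we obtain $\Delta_n(A)\to0$.
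\end{proof}

\end{document}
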